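\documentclass[10pt]{article}
\usepackage[left=2.2cm,right=2.2cm,top=2.54cm,bottom=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{nota}[thm]{Notation}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\TP}{\bar\partial}
\newcommand{\bz}{\mathbf{b}_0}
\newcommand{\bp}{(\bz\cdot\partial)}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\MM}{\mathbb{M}}
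\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\sqrt{\sigma}}
\newcommand{\io}{\int_{\Omega}}
\newcommand{\ig}{\int_{\Gamma}}
\newcommand{\ddt}{\frac{d}{dt}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}

\begin{document}
\title{\textbf{A Short Proof of the Zero Surface Tension Limit\\ in Free-Boundary Incompressible Magnetohydrodynamics}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gu, Luo and Zhang proved that, under the Rayleigh--Taylor sign condition, solutions of the free-boundary incompressible ideal MHD equations exist for a time independent of the surface tension coefficient and converge in $C^1$ as this coefficient tends to zero. We give a short proof. We correct Alinhac's good unknown by lower-order terms so that it becomes exactly divergence-free. The pressure then enters the energy identity only through its boundary value, and one computation covers all tangential and time derivatives. The uniform estimate uses no elliptic theory. We also prove existence and uniqueness, so no well-posedness theorem for a free-boundary problem is quoted.
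\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A perfectly conducting incompressible fluid in a moving domain $\DD_t$ obeys the ideal MHD equations
\begin{equation}\label{MHD}
\begin{cases}
(\p_t+u\cdot\nabla)u-B\cdot\nabla B+\nabla P=0&\text{in }\DD_t,\\
(\p_t+u\cdot\nabla)B-B\cdot\nabla u=0&\text{in }\DD_t,\\
\dive u=\dive B=0&\text{in }\DD_t,
\end{cases}
\end{equation}
where $u$ is the velocity, $B$ the magnetic field and $P$ the total pressure. The free surface moves with the fluid, and on it
\begin{equation}\label{MHDB}
P=\sigma\hh,\qquad B\cdot n=0.
\end{equation}
Here $n$ is the outer unit normal, $\hh$ is the mean curvature and $\sigma\ge0$ is the surface tension coefficient.

For $\sigma=0$ the problem can be ill-posed unless the Rayleigh--Taylor sign condition $-\nabla_nP\ge c_0>0$ holds \cite{HL20}. Under this condition Hao--Luo \cite{HL14} proved a priori estimates and Gu--Wang \cite{GW} proved local well-posedness. Low regularity theories are due to Ifrim--Pineau--Tataru--Taylor \cite{IPTT} and Hao--Yang \cite{HY}. For fixed $\sigma>0$, see \cite{GLZ1,LX,LY}.

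The limit $\sigma\to0$ under the sign condition was established by Gu--Luo--Zhang \cite{GLZ}. Liu--Xin \cite{LX} later treated closed surfaces by the geometric method of Shatah--Zeng \cite{SZ1,SZ2}. Li--Li \cite{LL} studied the two-phase problem under a different stability condition. The purpose of this paper is to give a simpler proof of the theorem of \cite{GLZ}.

\subsection{Reformulation in Lagrangian coordinates}
We use the setting of \cite{GLZ}. Let $\Omega=\T^2\times(0,1)$, with top $\Gamma$ and bottom $\Gamma_0$. Let $\eta_0$ be an orientation-preserving diffeomorphism from $\overline\Omega$ onto $\overline{\DD_0}\subset\T^2\times\R$ that takes $\Gamma_0$ to the fixed wall $\T^2\times\{0\}$. The surface $\eta_0(\Gamma)$ need not be a graph.

Let $\eta$ be the flow of $u$ starting from $\eta_0$, and put $(v,b,q)=(u,B,P)\circ\eta$ and $A=[\p\eta]^{-1}$. The induction equation says that $b=\bp\eta$, where $\bz=A(0)b_0$. The problem becomes
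\begin{equation}\label{MHDL}
\begin{cases}
\p_t\eta=v,\quad \p_tv-\bp^2\eta+\nabla_Aq=0,\quad \dive_Av=0&\text{in }\Omega,\\
q=\sigma\hh\ \text{ on }\Gamma,\qquad v^3=0\ \text{ on }\Gamma_0,\\
(\eta,v)|_{t=0}=(\eta_0,v_0),
\end{cases}
\end{equation}
where $\nabla_A$ and $\dive_A$ are the Eulerian gradient and divergence. We call a solution \emph{classical} if $\eta,v,b\in C^2$ and $q\in C^1$ on $[0,T]\times\overline\Omega$.

The initial pressure is $q_0^\sigma=P_0^\sigma\circ\eta_0$. Here $-\Delta P^\sigma_0=\tr\big((\nabla u_0)^2-(\nabla B_0)^2\big)$ in $\DD_0$, with $P^\sigma_0=\sigma\hh_0$ on the free surface and $\nabla_nP^\sigma_0=0$ on the wall.

\subsection{The main result}
\begin{thm}\label{main}
Let $\sigma_0>0$, and suppose that:
\begin{enumerate}
\item $u_0$ and $B_0$ are divergence-free, $v_0^3=0$ on $\Gamma_0$, and $\bz^3=0$ on $\Gamma\cup\Gamma_0$;
\item $\eta_0,v_0,b_0\in H^{4.5}(\Omega)$, $\eta_0\in H^7(\Gamma)$ and $v_0\in H^{5.5}(\Gamma)$;
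\item $-\p_3q_0^\sigma\ge c_0>0$ on $\Gamma$ for $0<\sigma\le\sigma_0$.
\end{enumerate}
Then there is $T>0$ such that, for every $\sigma\in[0,\sigma_0]$, problem \eqref{MHDL} has a unique classical solution on $[0,T]$. The functions $\eta^\sigma,v^\sigma,b^\sigma$ are bounded in $L^\infty(0,T;H^4(\Omega))$ uniformly in $\sigma$, and as $\sigma\to0$,
\[
(v^\sigma,\bp\eta^\sigma,q^\sigma)\longrightarrow(v^0,\bp\eta^0,q^0)\quad\text{in }C^1([0,T]\times\overline\Omega).
\]
\end{thm}

\begin{rmk}
This contains \cite[Theorem 1.1]{GLZ}. That theorem assumes $\eta_0,v_0,\bz\in H^{5.5}(\Omega)$ and $\eta_0,v_0\in H^7(\Gamma)$, which imply hypothesis 2. It also assumes $\hh_0\in H^6(\Gamma)$ and compatibility conditions up to order four, which we do not need. Since $q_0^\sigma$ is affine in $\sigma$, hypothesis 3 extends to $\sigma=0$. Conversely, the sign condition for $q_0^0$ implies hypothesis 3 for small $\sigma_0$.
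\end{rmk}

\subsection{Graph coordinates and the uniform estimate}\label{sect graph}
Extend $\eta_0$ slightly beyond $\Gamma$, and approximate it in $C^1$ by a smooth embedding $\Theta_0$ that takes $\Gamma_0$ to the wall. If the approximation is close enough, then $\DD_0$ is the region under a graph in the coordinates given by $\Theta_0$. Moreover $-\p_3\Theta_0\cdot\nabla P_0^\sigma\ge c_0/2$ on that graph, because $\nabla P_0^\sigma$ is bounded uniformly in $\sigma$. Now replace the third coordinate by $\int_0^{x_3}\det\p\Theta_0\,dx_3$. This gives a smooth, time-independent chart $\Theta$ with $\det\p\Theta=1$. In it we look for the fluid domain in the form $\{0<x_3<h(t,x')\}$, $x'\in\T^2$.

Let $w^\pm=(\p\Theta)^{-1}(u\pm B)$ be the Els\"asser fields in this chart. Put
\[
G=\p\Theta^\top\p\Theta,\qquad \CC(w^+,w^-)=-\p\Theta^\top\p^2\Theta(w^+,w^-).
\]
We modify $G$ and $\CC$ outside a neighborhood of the closed initial domain so that they are smooth for all $x_3\ge0$, with $G$ positive definite.

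The area element of the surface is $F(x',h,\TP h)\,dx'$, where $\TP=(\p_1,\p_2)$ and $F(x,p)^2=(-p,1)\cdot G^{-1}(x)(-p,1)$. The matrix $F_{pp}$ is positive definite, since $F$ is a Euclidean norm restricted to a plane that misses the origin. Since $\Theta$ preserves volume, the mean curvature is the first variation of area:
\begin{equation}\label{curv}
\hh(h)=L^*F'(x',Lh),\qquad Lg:=(g,\TP g),\qquad L^*(g_0,\bar g):=g_0-\TP\cdot\bar g .
\end{equation}
Here $F'$ and $F''$ are the gradient and Hessian of $F$ in $(x_3,p)$, and a bar on a vector denotes its two horizontal components.

We fix the domain by setting $x=(y',\varphi)$ with $\varphi=y_3h$ and $y\in\Omega$. From now on $y$ denotes this coordinate, not the particle label. With $N=(-\TP\varphi,1)$, the derivatives in $(t,x)$ become
\[
\nabla_3=h^{-1}\p_3,\qquad\nabla=(\TP,0)+N\nabla_3,\qquad\nabla_t=\p_t-\p_t\varphi\,\nabla_3.
\]
We also put
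\[
D^\pm=\nabla_t+w^\pm\cdot\nabla=\p_t+W^\pm\cdot\p,\qquad W^\pm=\big(\bar w^\pm,\;h^{-1}(w^\pm\cdot N-\p_t\varphi)\big).
\]
Then \eqref{MHD}--\eqref{MHDB} is the case $\eps=0$, $f=0$ of the system
\begin{align}
&GD^\mp w^\pm+\nabla P=\CC(w^+,w^-),\qquad\nabla\cdot w^\pm=0&&\text{in }\Omega,\label{eq}\\
&w^\pm\cdot N=\p_th\ \text{ on }\Gamma,\qquad w_3^\pm=0&&\text{on }\Gamma_0,\label{kin}\\
&P=\sigma\hh(h)+\sigma\eps^2\p_t^2h+f&&\text{on }\Gamma.\label{dyn}
\end{align}
The last two terms give the surface a small mass and a prescribed load. They are used only to construct solutions. The Rayleigh--Taylor coefficient is $a=-\nabla_3P|_\Gamma$. By the choice of $\Theta$, it is initially bounded below by a positive constant independent of $\sigma$.

\begin{nota}
Norms with an integer subscript include time derivatives:
\[
\|g\|_k^2=\sum_{j\le k}\|\p_t^jg(t)\|^2_{H^{k-j}(\Omega)},\qquad|g|_k^2=\sum_{j\le k}\|\p_t^jg(t)\|^2_{H^{k-j}(\Gamma)}.
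\]
We write $Z=(\p_t,\p_1,\p_2)$, and $\p^\nu$ denotes any derivative in $(t,y)$.
\end{nota}

\begin{thm}\label{energy}
Let $m\ge4$ be an integer, let $\sigma_0,c,M_0>0$, and put
\[
E(t)=\|w^+\|_m+\|w^-\|_m+|h|_m+\wt\,|\TP h|_m+\wt\,\eps\,|\p_th|_m.
\]
There are $T,\eps_0\in(0,1]$ and $M>0$, depending only on $m,\sigma_0,c,M_0,G,\CC$, with the following property. Consider a smooth solution of \eqref{eq}--\eqref{dyn} on $[0,T']\subset[0,T]$, with $0\le\sigma\le\sigma_0$, $0\le\eps\le\eps_0$ and $|f|_{m+1}\le1$. If $E\le M_0$ and $h,a\ge2c$ at $t=0$, then $E\le M$ and $h,a\ge c$ on $[0,T']$.
\end{thm}

\begin{rmk}
Theorem \ref{energy} takes the place of the auxiliary estimate \cite[Theorem 1.2]{GLZ}, whose level of regularity corresponds to $m=5$. We do not reprove the bounds for the weighted Lagrangian functional used there. Theorem \ref{main} needs only $m=4$.
\end{rmk}

\subsection{Comparison with the existing literature}
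\subsubsection{What is simplified}
The length of the proof in \cite{GLZ} has two sources. First, surface tension controls only the normal part of the highest derivatives of $\eta$. The tangential part requires a series of boundary cancellations and a second, weighted energy in $H^{5.5}$. In graph coordinates there is no tangential part.

Second, Alinhac's good unknown is divergence-free only up to an error, and this error multiplies the highest derivative of the pressure. For pure time derivatives that factor is not controlled, so a separate argument is needed. The same difficulty occurs in graph coordinates \cite{EL,LZ}. Lemma \ref{solenoidal} removes the error. We then need no bound on the pressure other than the one read off from \eqref{eq}.

The proof of Liu--Xin \cite{LX} needs less boundary regularity than ours. It rests on an evolution equation for the mean curvature, estimates for the Dirichlet--Neumann operator and div-curl theory. Our uniform estimate uses only the Leibniz rule, Sobolev inequalities and integration by parts.

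\subsubsection{Ideas taken from earlier work}
Good unknowns are due to Alinhac \cite{Al}. For their use in graph coordinates see Masmoudi--Rousset \cite{MR}. For energies containing all time derivatives see Elgindi--Lee \cite{EL} and Luo--Zhang \cite{LZ}; the latter work, on the compressible Euler equations, is the closest to our framework. Graphs over a reference surface are used in \cite{SZ2,LX}, and the transport equations for the Els\"asser vorticities in \cite{SWZ}.

Lindblad \cite{Li} commutes the Euler equations with Lie derivatives that preserve the divergence constraint. Wan--Yang \cite{WY} use a divergence-free corrected flux for the porous media equation. The Robin problem in Section \ref{sect exist} follows the treatment of Euler--plate systems by Kukavica--Tuffaha \cite{KT}. Comparing two solutions in Eulerian variables, as in Section \ref{sect limit}, is in the spirit of \cite{IPTT}. Our contribution is the correction \eqref{defV} and the resulting proof.

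\section{Strategy of the proof and auxiliary results}
\subsection{Overview of the proof of Theorem \ref{energy}}\label{sect boot}
We use a continuity argument. Assume that $E\le2M$ and $h,a\ge c$ on some interval $[0,t_1]$. We write $C_M$ for constants that may depend on $M$, and $C_0$ for constants that depend only on $m,\sigma_0,c,M_0,G,\CC$. We shall show that, if $T$ and $\eps_0$ are small in terms of $M$, then
\begin{equation}\label{goal}
E\le C_0\quad\text{and}\quad h,a\ge3c/2\qquad\text{on }[0,t_1].
\end{equation}
The theorem follows on taking $M=\max(C_0,M_0)$. Section \ref{sect tan} bounds $h$ and the tangential derivatives of $w^\pm$. Section \ref{sect full} bounds the normal derivatives.

Write $g=O_k$ if $\|g\|_k$, or $|g|_k$ for a function on $\Gamma$, is bounded at each time by an increasing function of $E(t)$ that is independent of $\sigma$ and $\eps$. Integration in time gives, for small $T$,
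\begin{equation}\label{lower}
g=O_{k+1}\quad\Longrightarrow\quad\|g\|_k\le C_0+C_MT\le C_0+1,
\end{equation}
and likewise on $\Gamma$.

\subsection{Sobolev inequalities}
The Leibniz rule and the inclusions $H^2\cdot L^2\subset L^2$ and $H^1\cdot H^1\subset L^2$ give the following, on $\Omega$ and on $\Gamma$:
\begin{align}
\|gg'\|_k&\lesssim\|g\|_i\|g'\|_j&&\text{if }i,j\ge k\text{ and }i+j\ge k+2,\label{prod}\\
\|[\p^\nu,g]g'\|_0&\lesssim\|g\|_k\|g'\|_{k-1}&&\text{if }|\nu|\le k\text{ and }k\ge3,\label{comm}\\
\|Z^\alpha(gg')-gZ^\alpha g'-g'Z^\alpha g\|_0&\lesssim\|g\|_{m-1}\|g'\|_{m-1}&&\text{if }|\alpha|=m\ge4.\label{bicomm}
\end{align}
Inequality \eqref{prod} also holds for the spatial Sobolev norms. For $k\ge2$, a smooth function of $O_k$ quantities is $O_k$. We also use the trace inequality $|g|_{k-1}\lesssim\|g\|_k$, and the fact that $\|g\|_3$ controls the Lipschitz norm in $(t,y)$.

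In particular $W^\pm=O_{m-1}$, so \eqref{eq} gives
\begin{equation}\label{pressure}
\nabla P=\CC-GD^\mp w^\pm=O_{m-1}.
\end{equation}
This is our only pressure estimate. It shows that $a$, like $h$, has Lipschitz norm at most $C_M$. Hence, for small $T$, \eqref{lower} gives
\begin{equation}\label{low}
3c/2\le h,a\le C_0,\qquad\|w^\pm\|_{m-1}+|h|_{m-1}\le C_0.
\end{equation}

\subsection{The linear energy estimate}
For a vector field $V$ put $KV=(h\bar V,\,V\cdot N)$. Then
\begin{equation}\label{piola}
\p\cdot(KV)=h\,\nabla\cdot V=h\,(\TP\cdot\bar V+N\cdot\nabla_3V).
\end{equation}
If $\nabla\cdot V=0$ and $V_3=0$ on $\Gamma_0$, the divergence theorem gives $\io h\,\nabla g\cdot V=\ig g\,V\cdot N$. For $g$ independent of $y_3$, this yields
\begin{equation}\label{flux}
\Big|\ig g\,V\cdot N\Big|\le(\sup h)\,|\TP g|_0\,\|V\|_0.
\end{equation}
Let $D$ be $D^+$ or $D^-$. Since $\nabla\cdot w^\pm=0$ and \eqref{kin} holds, we have the transport formula
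\begin{equation}\label{transport}
\ddt\io hg=\io h\,Dg.
\end{equation}

\begin{lem}\label{linear}
Let $S$ be a symmetric $3\times3$ matrix function and $\ell$ a vector field on $\Gamma$. Suppose that
\begin{gather*}
GDV+\nabla Q=\mathbf r,\quad\nabla\cdot V=0\quad\text{in }\Omega,\qquad V_3=0\quad\text{on }\Gamma_0,\\
V\cdot N=\p_ts+\ell\cdot\TP s+\rho,\qquad Q=as+\sigma L^*(SLs+R)+Q_1\quad\text{on }\Gamma.
\end{gather*}
For a constant $\lambda\ge0$, put
\[
\EE=\frac12\io h\,V\cdot GV+\frac12\ig as^2+\sigma\ig\Big(\frac12Ls\cdot SLs+\frac\lambda2s^2+R\cdot Ls\Big).
\]
Then
\[
\Big|\ddt\EE+\ig Q_1V\cdot N\Big|\le C\Big(\|V\|_0^2+\|\mathbf r\|_0^2+|s|_0^2+|\rho|_0^2+\sigma|Ls|_0^2+\sigma|L\rho|_0^2+\sigma|R|_1^2\Big).
\]
The constant depends on $\lambda$, $\sigma_0$, the suprema of $h$ and $|w^\pm|$, and the Lipschitz norms of $a,S,\ell$.
\end{lem}

\begin{proof}
Adding $\lambda$ to the first diagonal entry of $S$ changes $Q_1$ by $-\sigma\lambda s$. By \eqref{flux} this is harmless, so we may take $\lambda=0$. By \eqref{transport},
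\[
\ddt\,\frac12\io h\,V\cdot GV+\ig Q\,V\cdot N=\io h\Big(V\cdot\mathbf r+\frac12V\cdot(DG)V\Big).
\]
Let $\bar D=\p_t+\ell\cdot\TP$ and $Y=Ls$. Then
\[
\ig(Q-Q_1)\,V\cdot N=\ig as\,(\bar Ds+\rho)+\sigma\ig(SY+R)\cdot\big(\bar DY+[L,\bar D]s+L\rho\big),
\]
where $|[L,\bar D]s|\le|\TP\ell|\,|Y|$ pointwise. Finally,
\[
as\,\bar Ds+\sigma(SY+R)\cdot\bar DY=\bar De-\tfrac12s^2\bar Da-\tfrac\sigma2Y\cdot(\bar DS)Y-\sigma Y\cdot\bar DR,
\]
where $e$ is the boundary integrand of $\EE$, and $\ig\bar De=\ddt\ig e-\ig e\,\TP\cdot\ell$.
\end{proof}

\section{Tangential estimates}\label{sect tan}
Fix a multi-index $\alpha$ with $|\alpha|=m$. It may contain any number of time derivatives. Fix a sign, and write $w=w^\pm$, $D=D^\mp$ and $s=Z^\alpha h$.

\subsection{Alinhac's good unknown}
Put $\dot g=Z^\alpha g-Z^\alpha\varphi\,\nabla_3g$. We claim that
\begin{equation}\label{alinhac}
\nabla_3g=O_{m-1}\quad\Longrightarrow\quad Z^\alpha\nabla_\mu g=\nabla_\mu\dot g+O_0\qquad(\mu=t,1,2,3).
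\end{equation}
Indeed, let $k=\nabla_3g$. Apply $Z^\alpha$ to $\p_3g=k\,\p_3\varphi$ and to $\p_\mu g=\nabla_\mu g+k\,\p_\mu\varphi$ for $\mu\ne3$. By \eqref{bicomm} and $\p_\mu k\in L^\infty$,
\[
\p_3\dot g=hZ^\alpha k+O_0,\qquad\p_\mu\dot g=Z^\alpha\nabla_\mu g+\p_\mu\varphi\,Z^\alpha k+O_0.
\]
These two identities give \eqref{alinhac}.

By \eqref{pressure}, we may use \eqref{alinhac} for $P$ as well as for $w$. Apply $Z^\alpha$ to \eqref{eq}, and use \eqref{comm} for the coefficients $G$ and $w^\mp$, which are $O_m$. We get
\begin{equation}\label{goodeq}
GD\dot w+\nabla\dot P=O_0.
\end{equation}

\subsection{A divergence-free good unknown}
By \eqref{piola}, the field $Z^\alpha(Kw)$ has zero divergence in $y$. However, it contains derivatives of $h$ of orders $m$ and $m+1$ that are too rough for \eqref{goodeq}. We cancel them with a second divergence-free field. For $\beta\le\alpha$ put $\bar w_\beta=\binom\alpha\beta Z^{\alpha-\beta}\bar w$, and define $V$ by
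\begin{equation}\label{defV}
KV=Z^\alpha(Kw)+(-\p_3X,\ \TP\cdot X),\qquad X=\sum_{|\beta|\ge m-1}Z^\beta\varphi\;\bar w_\beta.
\end{equation}

\begin{lem}\label{solenoidal}
We have $\nabla\cdot V=0$ and $V=\dot w+O_1$ in $\Omega$, and $V_3=0$ on $\Gamma_0$. On $\Gamma$,
\[
V\cdot N=\p_ts+\bar w\cdot\TP s+\rho,\qquad\text{where}\quad\rho,\ \ \wt\,\TP\rho,\ \ \wt\,\eps\,\p_t\rho\ =O_0.
\]
\end{lem}

\begin{proof}
Both fields on the right of \eqref{defV} have zero divergence in $y$, and their third components vanish on $\Gamma_0$. This gives $\nabla\cdot V=0$ and $V_3|_{\Gamma_0}=0$.

Expand \eqref{defV} by the Leibniz rule, using $\p_3\varphi=h$. The terms in which a derivative of $X$ falls on $Z^\beta\varphi$ cancel the corresponding terms of $Z^\alpha(Kw)$. What remains is
\[
KV=KZ^\alpha w+\sum_{1\le|\beta|\le m-2}\big(Z^\beta h\;\bar w_\beta,\ -Z^\beta\TP\varphi\cdot\bar w_\beta\big)+\sum_{|\beta|\ge m-1}Z^\beta\varphi\,\big(-\p_3\bar w_\beta,\ \TP\cdot\bar w_\beta\big).
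\]
The terms of the first sum have the form $O_{m-1-|\beta|}\cdot O_{|\beta|}$. The terms with $|\beta|=m-1$ have the form $O_1\cdot O_{m-2}$. All of these are $O_1$ by \eqref{prod}. The term $\beta=\alpha$ equals $-Z^\alpha\varphi\,K\nabla_3w$, by \eqref{piola} and $\nabla\cdot w=0$. Thus $KV=K\dot w+O_1$. Since $K^{-1}=O_{m-1}$, we obtain $V=\dot w+O_1$.

On $\Gamma$, \eqref{kin} gives $V\cdot N=\p_ts+\TP\cdot X$. Therefore
\[
\rho=s\,\TP\cdot\bar w+\sum_{|\beta|=m-1}\TP\cdot(Z^\beta h\;\bar w_\beta).
\]
The factors $\TP\cdot\bar w$ and $\bar w_\beta$ here are $O_2$ on $\Gamma$. So \eqref{prod} bounds $|\rho|_0$, $|\TP\rho|_0$ and $|\p_t\rho|_0$ by $C\|w\|_m$ times $|h|_m$, $|Lh|_m$ and $|h|_{m+1}$ respectively. With the weights $1$, $\wt$ and $\wt\,\eps$, these three norms are at most $CE$.
\end{proof}

An $O_1$ quantity has its time derivative in $L^2$, so $D(V-\dot w)=O_0$. Hence \eqref{goodeq} becomes
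\begin{equation}\label{Veq}
GDV+\nabla\dot P=O_0.
\end{equation}

\subsection{Boundary estimates}
By \eqref{curv} and \eqref{dyn}, on $\Gamma$ we have
\[
\dot P=as+\sigma L^*(SLs+R)+Q_1,
\]
where
\[
S=F''(y',Lh),\qquad R=Z^\alpha\big(F'(y',Lh)\big)-SLs,\qquad Q_1=\sigma\eps^2\p_t^2s+Z^\alpha f.
\]
The matrix $S$ is $O_3$, hence Lipschitz. We claim that
\begin{equation}\label{R}
\wt\,R=O_1.
\end{equation}
Indeed, $R$ and $ZR$ are sums of bounded functions times products of factors $Z^{\beta_i}Lh$, with $1\le|\beta_i|\le m$ and $\sum|\beta_i|\le m+1$. Put the weight $\wt$ on a factor of highest order. If that order is $m$, the weighted factor is in $L^2$. There is then at most one other factor, which has order one and is bounded. Otherwise the weighted factor is in $H^1(\Gamma)$, and so are the other factors, whose orders are at most $m-2$. Since $H^1(\Gamma)\subset L^p(\Gamma)$ for all $p<\infty$, \eqref{R} follows.

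By \eqref{low}, $F''$ is bounded and $F_{pp}\ge C_0^{-1}$. So we can fix $\lambda\le C_0$ such that
\begin{equation}\label{convex}
Ls\cdot SLs+\lambda s^2\ge C_0^{-1}|Ls|^2\quad\text{pointwise}.
\end{equation}
Lemma \ref{linear}, with $Q=\dot P$ and $\ell=\bar w$, now gives
\[
\ddt\EE+\ig Q_1V\cdot N\le C_M.
\]

It remains to treat $Q_1$, which vanishes for the MHD problem itself. The term $Z^\alpha f$ contributes at most $C_M$, by \eqref{flux}. Next put $\gamma=\bar w\cdot\TP s+\rho$, so that $\wt\,\gamma=O_0$. Then
\[
\sigma\eps^2\ig\p_t^2s\;V\cdot N=\ddt\II-\sigma\eps^2\ig\p_ts\,\big(\bar w\cdot\TP\p_ts+\p_t\bar w\cdot\TP s+\p_t\rho\big),\qquad
\II=\sigma\eps^2\ig\Big(\frac12(\p_ts)^2+\gamma\,\p_ts\Big).
\]
Integrate by parts in the term containing $\TP\p_ts$. Lemma \ref{solenoidal} then shows that the remainder is bounded by $C_M$. Hence, for small $T$,
\[
\EE+\II\le C_0+C_MT\le C_0+1.
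\]

We have $\wt\,|R|_0\le C_0$ by \eqref{R} and \eqref{lower}. Also $\II\ge\frac14\sigma\eps^2|\p_ts|_0^2-\eps_0^2C_M$. For small $\eps_0$, \eqref{low} and \eqref{convex} therefore give
\[
\|V\|_0+|s|_0+\wt\,|\TP s|_0+\wt\,\eps\,|\p_ts|_0\le C_0.
\]
Finally, $\|V-\dot w\|_0\le C_0$ by \eqref{lower}, and $\|\nabla_3w\|_{L^\infty}\le C_0$ by \eqref{low}. Summing over $\alpha$ and both signs, we conclude that
\begin{equation}\label{tan}
\sum_{\pm}\sum_{|\alpha|=m}\|Z^\alpha w^\pm\|_0+|h|_m+\wt\,|\TP h|_m+\wt\,\eps\,|\p_th|_m\le C_0.
\end{equation}

\section{Estimates for the full Sobolev norms}\label{sect full}
\subsection{Curl estimate}
Let $\omega=\nabla\times(Gw)$. By \eqref{eq}, $D(Gw)+\nabla P=O_m$. The commutator of $D$ with the curl, applied to $Gw$, is bilinear in $\nabla w^\mp$ and $\nabla(Gw)$. Hence $D\omega=O_{m-1}$. By \eqref{comm}, $D\p^\nu\omega=O_0$ for $|\nu|\le m-1$. For small $T$, \eqref{transport} then gives
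\begin{equation}\label{curl}
\|\omega\|_{m-1}\le C_0.
\end{equation}

\subsection{Normal derivatives}
The divergence constraint and the definition of $\omega$ read
\[
N\cdot\nabla_3w=-\TP\cdot\bar w,\qquad N\times G\nabla_3w=\omega-(\TP,0)\times(Gw)-N\times(\nabla_3G)w.
\]
The map $z\mapsto(N\cdot z,\,N\times Gz)$ is injective, because $N\cdot G^{-1}N>0$. So
\[
\p_3w=\Lambda\,(\TP w,\omega,w),
\]
where the matrix $\Lambda$ is a smooth function of $(y,Lh)$. By \eqref{tan}, $\|\Lambda\|_{m-1}\le C_0$. For $|\nu|=m-1$, it follows from \eqref{comm}, \eqref{low} and \eqref{curl} that
\[
\|\p^\nu\p_3w\|_0\le C_0\big(\|\p^\nu\TP w\|_0+1\big).
\]
Induction on the number of normal derivatives, starting from \eqref{tan}, gives $\|w\|_m\le C_0$. This proves \eqref{goal}, and with it Theorem \ref{energy}.\qed

\section{Construction of solutions}\label{sect exist}
Here and in the appendix we use the standard linear theory of transport, wave and elliptic equations. The elliptic result is the following. Let $\MM\in H^{r'}(\Omega)$, $r'>5/2$, be symmetric and uniformly positive. Consider $\p\cdot(\MM\p P)=g$ with a conormal condition on $\Gamma_0$, and a Dirichlet or coercive Robin condition on $\Gamma$. This problem is uniquely solvable. For $1\le r\le r'$, the norm $\|P\|_{H^{r+1}}$ is controlled by $\|g\|_{H^{r-1}}$, the $H^{r-1/2}$ norms of the conormal and Robin data, and the $H^{r+1/2}$ norm of the Dirichlet data.

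\subsection{The problem with a massive surface}
Put $\Ac=G^{-1}(\CC(w^+,w^-)-\nabla P)$, and consider
\begin{align}
&D^\mp w^\pm=\Ac&&\text{in }\Omega,\label{r1}\\
&\nabla\cdot\Ac=\tr(\nabla w^+\nabla w^-)\ \text{ in }\Omega,\qquad\Ac_3=0&&\text{on }\Gamma_0,\label{r2}\\
&\p_t^2h=\Ac\cdot N-(\bar w^++\bar w^-)\cdot\TP\p_th-(\bar w^+\otimes\bar w^-):\TP^2h&&\text{on }\Gamma.\label{r3}
\end{align}
Equations \eqref{r2} and \eqref{r3} arise by applying $D^\mp$ to the constraints in \eqref{eq}--\eqref{kin}. By \eqref{piola}, \eqref{r2} is an elliptic equation for $P$ with coefficient matrix $\MM=h^{-1}KG^{-1}K^\top$.

We measure the state $\UU=(w^+,w^-,h,\p_th)$ in
\[
\XX^k=H^k(\Omega)^6\times H^{k+3/2}(\Gamma)\times H^{k+1/2}(\Gamma).
\]
A state is \emph{admissible} if $h>0$, $\nabla\cdot w^\pm=0$ and \eqref{kin} holds.

\begin{prop}\label{local}
Fix $\sigma,\eps>0$ and a smooth $f$. For every smooth admissible initial state, \eqref{eq}--\eqref{dyn} has a smooth solution on an interval whose length depends only on $\sigma,\eps,f$, a lower bound for $h$, and a bound for the $\XX^3$ norm of the state.
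\end{prop}

\begin{proof}
Substituting \eqref{r3} into \eqref{dyn} gives the Robin condition
\[
P+\sigma\eps^2N\cdot G^{-1}\nabla P=\sigma\hh+f+\sigma\eps^2\big(N\cdot G^{-1}\CC-(\bar w^++\bar w^-)\cdot\TP\p_th-(\bar w^+\otimes\bar w^-):\TP^2h\big).
\]
For any $\UU\in\XX^k$ with $k\ge3$ and $h>0$, the right side is in $H^{k-1/2}(\Gamma)$. So this condition and \eqref{r2} define $P[\UU]\in H^{k+1}(\Omega)$.

Let $\widehat W^\pm$ be obtained from $W^\pm$ by subtracting from $W_3^\pm$ the harmonic extension of its boundary values. It belongs to $H^k(\Omega)$ and is tangent to $\p\Omega$. Write $\hh=-F_{pp}:\TP^2h+\hh_1(y',Lh)$. We solve
\begin{equation}\label{iter}
\p_tw^\pm+\widehat W^\mp\cdot\p w^\pm=\Ac[\UU],\qquad\eps^2\p_t^2h-F_{pp}:\TP^2h=\sigma^{-1}(P[\UU]-f)-\hh_1
\end{equation}
by iteration, evaluating the coefficients and the right sides at the previous iterate.

The right sides lie in $H^k(\Omega)$ and $H^{k+1/2}(\Gamma)$. These are exactly the spaces required by the transport and wave energy estimates in $\XX^k$. Hence, on a short interval $[0,\tau]$, the iterates $\UU^n$ stay in a ball of $\XX^3$, with $h$ bounded below. On this ball the coefficients and right sides, measured in $H^2(\Omega)$ and $H^{5/2}(\Gamma)$, are Lipschitz functions of $\UU\in\XX^2$. After decreasing $\tau$, the iteration therefore contracts in $C([0,\tau];\XX^2)$.

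For $k\ge4$, the bounds for the coefficients and right sides are linear in the $\XX^k$ norm, with constants depending on the $\XX^{k-1}$ norm. For $P$, this is seen by differentiating the Robin problem once tangentially and solving the equation for $\p_3^2P$. Thus, once the iterates are bounded in $\XX^{k-1}$,
\[
\|\UU^{n+1}(t)\|_{\XX^k}\le C_k+C_k\int_0^t\big(\|\UU^n\|_{\XX^k}+\|\UU^{n+1}\|_{\XX^k}\big).
\]
By induction on $k$, the iterates are bounded in every $\XX^k$ on the same interval. So the limit is smooth.

It remains to recover the constraints. The second equation in \eqref{iter} is \eqref{dyn}, and comparing it with the Robin condition gives \eqref{r3}. On $\p\Omega$, the first equation in \eqref{iter} reads $(\p_t+\bar w^\mp\cdot\TP)w^\pm=\Ac$. Therefore \eqref{r3} and \eqref{r2} give
\[
(\p_t+\bar w^\mp\cdot\TP)(w^\pm\cdot N-\p_th)=0\ \text{ on }\Gamma,\qquad(\p_t+\bar w^\mp\cdot\TP)w_3^\pm=0\ \text{ on }\Gamma_0.
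\]
So \eqref{kin} persists, $\widehat W^\pm=W^\pm$, and \eqref{r1} holds. Taking the divergence of \eqref{r1} and using \eqref{r2}, we get $D^\mp(\nabla\cdot w^\pm)=0$. Hence $\nabla\cdot w^\pm=0$.
\end{proof}

\subsection{Removing the mass}
From now on $m=4$. We use the following consequence of Sobolev embedding and the Arzel\`a--Ascoli theorem: for $k\ge2$, a family bounded in $\sup_t\|\cdot\|_k$ is precompact in $C^{k-2}([0,T]\times\overline\Omega)$.

\begin{prop}\label{exist}
Under the hypotheses of Theorem \ref{main}, there are $T,M,c>0$ with the following property. For every $\sigma\in(0,\sigma_0]$, system \eqref{eq}--\eqref{dyn} with $\eps=0$, $f=0$ and the given data has a solution on $[0,T]$ with $E\le M$ and $h,a\ge c$.
\end{prop}

\begin{proof}
Approximate the data by smooth admissible states as in Lemma \ref{data}, and fix one approximation. Let $w^{(j)},h^{(j)},P^{(j)}$ be the time derivatives at $t=0$ computed formally from \eqref{r1}--\eqref{r3} and $P|_\Gamma=\sigma\hh$, as in Lemma \ref{jets}. Choose
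\[
f=-\sigma\eps^2\sum_{j=0}^3h^{(j+2)}\,t^j/j!\,.
\]
Then the formal derivatives also satisfy \eqref{dyn}, differentiated up to three times at $t=0$. The Robin problem is uniquely solvable. So, by induction, the solution from Proposition \ref{local} has the same $P^{(j)}$, $w^{(j+1)}$ and $h^{(j+2)}$ for $j\le3$.

By Lemma \ref{jets}, for small $\eps$ we have $E(0)\le M_0$, with $M_0$ independent of $\sigma$ and of the approximation. For small $\eps$ we also have $|f|_5\le1$ on $[0,1]$. For close approximations, $h,a\ge2c$ initially with a fixed $c>0$, because $P^{(0)}$ depends continuously on the data.

Theorem \ref{energy} now applies. For fixed $\sigma>0$, the bound $E\le M$ controls the $\XX^3$ norm. So Proposition \ref{local} can be repeated with a fixed time step until the time $T$ of Theorem \ref{energy} is reached.

Let the approximations converge, and let $\eps\to0$ so fast that $|f|_5\to0$. Along a subsequence, $(w^\pm,h)$ converges in $C^2$. Then $\nabla P$ converges in $C^1$ by \eqref{eq}, and $P|_\Gamma$ converges uniformly by \eqref{dyn}. The limit is the required solution.
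\end{proof}

\section{The zero surface tension limit}\label{sect limit}
\subsection{Uniqueness}
\begin{prop}\label{unique}
Let $\sigma\ge0$, $\eps=0$ and $f=0$. Let $(\tilde w^\pm,\tilde h,\tilde P)$ and $(w^\pm,h,P)$ be solutions of \eqref{eq}--\eqref{dyn} of class $C^2\times C^2\times C^1$ with the same data. If $\tilde a\ge c>0$, then they coincide.
\end{prop}

\begin{proof}
It suffices to prove this for a short time after any time at which the solutions agree. We work in the variables $(t,x)$. Across $x_3=\tilde h$, extend the horizontal components of $\tilde w^\pm$ as $C^2$ functions and $\p_3\tilde P$ as a $C^1$ function. Then extend $\tilde w_3^\pm$ and $\tilde P$ by integration in $x_3$, keeping $\nabla\cdot\tilde w^\pm=0$.

Put $s=h-\tilde h$, $V^\pm=w^\pm-\tilde w^\pm$ and $Q=P-\tilde P$. The error made by the extensions in the first equation of \eqref{eq} vanishes for $x_3\le\tilde h$ and has a bounded $x_3$-derivative. Hence, in $\{0<x_3<h\}$,
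\[
|GD^\mp V^\pm+\nabla Q|\le C\big(|V^+|+|V^-|+|s|\big),\qquad\nabla\cdot V^\pm=0.
\]
A divergence-free field $z$ with $z_3=0$ on $\{x_3=0\}$ satisfies $z\cdot N=-\TP\cdot\int_0^h\bar z\,dx_3$ on any graph $x_3=h$. So on $x_3=h$ we have
\[
V^\pm\cdot N=\p_ts+\TP\cdot(s\,\ell^\pm),\qquad Q=\hat as+\sigma L^*(SLs).
\]
Here $\ell^\pm$ and $\hat a$ are the averages of the horizontal part of $\tilde w^\pm$ and of $-\p_3\tilde P$ over $x_3$ between $\tilde h$ and $h$. The matrix $S$ is the average of $F''$ over the segment from $L\tilde h$ to $Lh$.

We have $\ell^\pm\in C^2$ and $\hat a,S\in C^1$. For a short time $\hat a\ge c/2$, and \eqref{convex} holds for large $\lambda$. Apply Lemma \ref{linear} with $\hat a$ in place of $a$, $\rho=s\,\TP\cdot\ell^\pm$, $R=0$ and $Q_1=0$. It gives $\ddt(\EE^++\EE^-)\le C(\EE^++\EE^-)$. Hence $V^\pm=0$ and $s=0$, and then $Q=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
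Consider the solutions of Proposition \ref{exist}. On $\Gamma$,
\[
|P^\sigma|_3=\sigma|\hh(h^\sigma)|_3\le C\sigma\big(1+|\TP h^\sigma|_4\big)\le C\wt.
\]
Integrating \eqref{pressure} in $y_3$ then gives $\|P^\sigma\|_3\le C$. So the family $(w^{\pm,\sigma},h^\sigma,P^\sigma)$ is precompact in $C^2\times C^2\times C^1$. Every limit point as $\sigma\to0$ solves the problem with $\sigma=0$, with $E\le M$ and $h,a\ge c$. By Proposition \ref{unique} there is only one such limit, so the whole family converges.

Decrease $T$, independently of $\sigma$, so that the fluid stays where $\Theta$ is defined and $G,\CC$ were not modified. We then have solutions of \eqref{MHD}--\eqref{MHDB}, with $u,B\in C^2$.

To return to Lagrangian coordinates, let $\Phi(t,y)=\Theta(y',y_3h)$ and solve
\[
\p_t\xi=\tfrac12(W^++W^-)(t,\xi),\qquad\xi(0)=\Phi(0,\cdot)^{-1}\circ\eta_0.
\]
The vector field is $C^1$ and tangent to $\p\Omega$, and $\eta=\Phi\circ\xi$ is the flow of $u$. The functions $B\circ\eta$ and $\bp\eta$ agree, since both solve $\p_tb=(\nabla u\circ\eta)\,b$ with the same initial value. Thus we obtain a classical solution of \eqref{MHDL}.

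Since $u$ and $B$ are uniformly bounded in $H^4(\DD_t)$, so are $\eta,v,b$ in $H^4(\Omega)$, by the standard estimates for flows and compositions \cite{BB}. Any other classical solution can be written in the chart $\Theta$ for as long as it stays close to ours. So uniqueness follows from Proposition \ref{unique}.

Finally, $W^{\pm,\sigma}\to W^{\pm,0}$ in $C^1$, and therefore $\xi^\sigma\to\xi^0$ in $C^1([0,T]\times\overline\Omega)$. We have
\[
v\pm\bp\eta=(\p\Theta\,w^\pm)\circ\xi,\qquad q=P\circ\xi,
\]
where $\p\Theta$ is evaluated at $(y',y_3h)$. These are compositions of $C^1$-convergent families, so they converge in $C^1$.\qed

\appendix
\section{The initial data}
We write $g^{(j)}=\p_t^jg|_{t=0}$ and omit the signs $\pm$. Put
\[
\mathcal M=\|w^{(0)}\|_{H^{4.5}(\Omega)}+\|h^{(0)}\|_{H^7(\Gamma)}+\|h^{(1)}\|_{H^{5.5}(\Gamma)}.
\]

\begin{lem}\label{data}
The data of Theorem \ref{main} define an admissible state with $\mathcal M<\infty$. This state is a limit, in the norm $\mathcal M$, of smooth admissible states.
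\end{lem}

\begin{proof}
In dimension $d$, for $r>d/2+1$, the inverse of a diffeomorphism of class $H^r$ is of class $H^r$, and composition with it preserves $H^{r'}$ for $0\le r'\le r$ \cite{IKT}. This gives $w^{(0)}\in H^{4.5}(\Omega)$.

The horizontal part of $\Theta^{-1}\circ\eta_0|_\Gamma$ is an $H^7$ diffeomorphism of $\T^2$. Hence $h^{(0)}\in H^7(\Gamma)$. Since $B_0$ is tangent to the surface, $h^{(1)}=w^{(0)}\cdot N$ depends only on $v_0|_\Gamma$ and $\eta_0|_\Gamma$. So it belongs to $H^{5.5}(\Gamma)$.

Now approximate $h^{(0)}$, $h^{(1)}$ and $U=Kw^{(0)}$ by smooth $h_n$, $k_n$ and $U_n$, where $k_n$ has mean zero. Solve the flat Neumann problem
\[
\p\cdot\p\chi_n=\p\cdot U_n,\qquad\p_3\chi_n=U_{n,3}-k_n\ \text{ on }\Gamma,\qquad\p_3\chi_n=U_{n,3}\ \text{ on }\Gamma_0.
\]
Then $\p\chi_n\to0$ in $H^{4.5}$. Take $w_n=K_n^{-1}(U_n-\p\chi_n)$, where $K_n$ is built from $h_n$.
\end{proof}

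\begin{lem}\label{jets}
For a smooth admissible state and $0\le\sigma\le\sigma_0$, equations \eqref{r1}--\eqref{r3} and $P|_\Gamma=\sigma\hh$ determine all time derivatives at $t=0$. They are smooth, and for $j\le4$,
\[
\|w^{(j)}\|_{H^{4-j}(\Omega)}+\|h^{(j)}\|_{H^{7-3j/2}(\Gamma)}\le C(\mathcal M,\sigma_0,\min h).
\]
Since $7-3j/2\ge5-j$ for $j\le4$, this bounds $\|w\|_4+|h|_4+|\TP h|_4$ at $t=0$.
\end{lem}

\begin{proof}
Differentiating $n$ times in $t$ determines $P^{(n)}$, and then $w^{(n+1)}$ and $h^{(n+2)}$, from the earlier derivatives.

For the bounds, write $g\in\JJ^r_n$ if $g^{(j)}$ is bounded in $H^{r-3j/2}$ for all $j\le n$. Recall that $H^{r_1}\cdot H^{r_2}\subset H^{r_3}$ when $r_1,r_2\ge r_3\ge0$ and $r_1+r_2>r_3+3/2$. So for $r>3/2$ and $r\ge3n/2$, the class $\JJ_n^r$ is closed under products and smooth functions.

Let $0\le n\le3$, and assume that
\[
h\in\JJ^7_{n+1},\qquad P\in\JJ^{5.5}_{n-1},\qquad w^{(j)}\text{ is bounded in }H^{4-j}\text{ for }j\le n.
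\]
This holds for $n=0$. Since $w^{(0)}\in H^{4.5}$, it implies $w\in\JJ_n^{4.5}$. By \eqref{piola}, the $n$-th derivative of \eqref{r2} and of the boundary condition has the form
\[
\p\cdot(\MM\,\p P^{(n)}-\mathbf g)=g,\qquad(\MM\,\p P^{(n)}-\mathbf g)_3=0\ \text{ on }\Gamma_0,\qquad P^{(n)}=\sigma\hh^{(n)}\ \text{ on }\Gamma.
\]
Here $\MM\in H^6$, $\mathbf g\in H^{4.5-3n/2}$ and $\hh^{(n)}\in H^{5-3n/2}(\Gamma)$. The source $g=-\big(h\tr(\nabla w^+\nabla w^-)\big)^{(n)}$ is in $H^{3.5-3n/2}$ for $n\le2$. For $n=3$ it is in $L^2$, by \eqref{prod}. Elliptic regularity, or the Lax--Milgram lemma when $n=3$, bounds $P^{(n)}$ in $H^{5.5-3n/2}$. Hence $\Ac\in\JJ_n^{4.5}$.

Since $4.5-3n/2\ge3-n$, the equation $\p_tw=\Ac-W\cdot\p w$ bounds $w^{(n+1)}$ in $H^{3-n}$. For $n\le2$, every factor on the right of \eqref{r3} is in $\JJ^4_n$ on $\Gamma$. So $h^{(n+2)}$ is bounded in $H^{4-3n/2}=H^{7-3(n+2)/2}$. This completes the induction.
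\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Al} S. Alinhac, Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels, Comm. Partial Differential Equations 14 (1989).
\bibitem{BB} J. P. Bourguignon and H. Brezis, Remarks on the Euler equation, J. Funct. Anal. 15 (1974).
\bibitem{EL} T. Elgindi and D. Lee, Uniform regularity for free-boundary Navier--Stokes equations with surface tension, arXiv:1403.0980.
\bibitem{GLZ1} X. Gu, C. Luo and J. Zhang, Local well-posedness of the free-boundary incompressible magnetohydrodynamics with surface tension, arXiv:2105.00596.
\bibitem{GLZ} X. Gu, C. Luo and J. Zhang, Zero surface tension limit of the free-boundary problem in incompressible magnetohydrodynamics, arXiv:2109.05400.
\bibitem{GW} X. Gu and Y. Wang, On the construction of solutions to the free-surface incompressible ideal magnetohydrodynamic equations, J. Math. Pures Appl. 128 (2019).
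\bibitem{HL14} C. Hao and T. Luo, A priori estimates for free boundary problem of incompressible inviscid magnetohydrodynamic flows, Arch. Ration. Mech. Anal. 212 (2014).
\bibitem{HL20} C. Hao and T. Luo, Ill-posedness of free boundary problem of the incompressible ideal MHD, Comm. Math. Phys. 376 (2020).
\bibitem{HY} C. Hao and S. Yang, Hadamard well-posedness and nonuniform dependence for the incompressible free-boundary ideal MHD equations, arXiv:2610.26268.
\bibitem{IPTT} M. Ifrim, B. Pineau, D. Tataru and M. A. Taylor, Sharp well-posedness for the free boundary MHD equations, arXiv:2412.15625.
\bibitem{IKT} H. Inci, T. Kappeler and P. Topalov, On the regularity of the composition of diffeomorphisms, Mem. Amer. Math. Soc. 226 (2013).
\bibitem{KT} I. Kukavica and A. Tuffaha, A free boundary inviscid model of flow-structure interaction, arXiv:2205.12103.
\bibitem{LL} C. Li and H. Li, Well-posedness of the free boundary problem in incompressible MHD with surface tension, Calc. Var. Partial Differential Equations 61 (2022).
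\bibitem{Li} H. Lindblad, Well-posedness for the motion of an incompressible liquid with free surface boundary, Ann. of Math. 162 (2005).
\bibitem{LX} S. Liu and Z. Xin, On the free boundary problems for the ideal incompressible MHD equations, Calc. Var. Partial Differential Equations 64 (2025); arXiv:2311.06581.
\bibitem{LZ} C. Luo and J. Zhang, Compressible gravity-capillary water waves with vorticity: local well-posedness, incompressible and zero-surface-tension limits, arXiv:2211.03600.
\bibitem{LY} T. Luo and S. Yang, Low-regularity a priori estimates, blow-up criterion, and self-intersection singularities for free-boundary ideal magnetohydrodynamics with surface tension, arXiv:2607.00891.
\bibitem{MR} N. Masmoudi and F. Rousset, Uniform regularity and vanishing viscosity limit for the free surface Navier--Stokes equations, Arch. Ration. Mech. Anal. 223 (2017).
\bibitem{SZ1} J. Shatah and C. Zeng, Geometry and a priori estimates for free boundary problems of the Euler equation, Comm. Pure Appl. Math. 61 (2008).
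\bibitem{SZ2} J. Shatah and C. Zeng, Local well-posedness for fluid interface problems, Arch. Ration. Mech. Anal. 199 (2011).
\bibitem{SWZ} Y. Sun, W. Wang and Z. Zhang, Nonlinear stability of the current-vortex sheet to the incompressible MHD equations, Comm. Pure Appl. Math. 71 (2018).
\bibitem{WY} L. Wan and J. Yang, On the free-boundary incompressible porous media equations with surface tension, arXiv:2611.11818.
\end{thebibliography}

\end{document}
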